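\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{\textbf{$3$-quasi-Sasakian manifolds via Cartan's formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, starting from the definitions, of the structure theorem
of Cappelletti Montano, De Nicola and Dileo for $3$-quasi-Sasakian manifolds.
One line of Cartan calculus shows that the Reeb vector fields span a foliation.
Their structure functions are constant because a bracket of Killing fields is
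Killing. Two Lie derivatives of a quaternionic identity then produce an
endomorphism $S$ with $S^2=cS$. This equation gives the classification by rank
and leads to the local splitting theorem, with no additional hypothesis.
\end{abstract}

\section{Introduction}

Blair \cite{blair} placed Sasakian and cosymplectic manifolds in a common class,
that of quasi-Sasakian manifolds, where they appear as the two extreme cases for
the rank of the form $\eta$. The theory was developed further by Tanno
\cite{tanno} and Kanemaki \cite{kanemaki}, among others. Its quaternionic
version, based on the almost contact $3$-structures of Kuo \cite{kuo} and
Udri\c{s}te \cite{udriste}, turns out to be very rigid. Cappelletti Montano,
De Nicola and Dileo \cite[Theorems 3.4, 4.2 and 5.5]{cdd1} proved that on a
connected $3$-quasi-Sasakian manifold:
\begin{itemize}
\item[(a)] the Reeb vector fields span a totally geodesic Riemannian foliation;
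\item[(b)] they satisfy $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$ for a constant $c$,
so that the leaves are locally $SO(3)$ or an abelian group;
\item[(c)] the forms $\eta_1,\eta_2,\eta_3$ have a common rank, of the form
$4l+3$ if $c\neq0$ and $4l+1$ if $c=0$.
\end{itemize}
They also obtained two conditional results \cite[Theorems 5.6 and 5.7]{cdd1},
whose extra hypotheses they removed in \cite{cdd2}:
\begin{itemize}
\item[(d)] the manifold is $3$-cosymplectic if $c=0$, and is locally the
Riemannian product of a $3$-$c$-Sasakian and a hyper-K\"ahler manifold if
$c\neq0$.
\end{itemize}

In \cite{cdd1}, statement (a) rests on Kanemaki's formula for $\nabla\phi$. For
(b), the structure function is differentiated separately in vertical and
horizontal directions. For (c), the decompositions of \cite{tanno} attached to
the three structures are compared. The proof of (d) in \cite{cdd2} introduces
auxiliary metrics and computes, case by case, with their Levi-Civita
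connections. Both papers take the rank of each $\eta_\alpha$ to be constant.

Here we prove (a)--(d) without these tools. The starting point is the identity
$d\eta_\alpha=\Lie_{\xi_\beta}\Phi_\gamma$ of \cite[Lemma 5.1]{cdd1}, which is
used there only after the foliation has been constructed. Placed first, it shows
at once that $[\xi_\alpha,\xi_\beta]$ lies in the kernel of $\Phi_\gamma$. This
gives (a) and (b), in Theorems \ref{foliation} and \ref{brackets}. It also lets
us differentiate the relation $\phi_\beta\phi_\alpha=-\phi_\gamma$ twice along
the Reeb fields. The first derivative is \cite[Lemma 5.2]{cdd1} in operator
form. The second is the equation $S^2=cS$, which determines $d\eta_\alpha$
completely and yields (c) and (d), in Theorems \ref{rank} and \ref{splitting}.
Constancy of the rank is now a conclusion.

The statements are thus those of \cite{cdd1,cdd2}, and the contribution of this
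note is the proof. Its last step passes from closed forms with complementary
kernels to a Riemannian product. The same device is used for hyper symplectic
pairs by Bande and Cappelletti-Montano \cite{bc}, who assume the complementary
kernels; for us they come from $S^2=cS$. We do not discuss the application to
the corrected energy in \cite[Section 6]{cdd1}, which was amended in an erratum.

\section{Preliminaries}

Manifolds are smooth and connected. We normalize $d$ by
$d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$, so our $d\eta$ is twice that of
\cite{cdd1}. We shall use the formulas
\[
\Lie_X=d\,i_X+i_Xd,\qquad i_{[X,Y]}=\Lie_Xi_Y-i_Y\Lie_X .
\]

An \emph{almost contact metric structure} $(\phi,\xi,\eta,g)$ satisfies
$\phi^2=-I+\eta\otimes\xi$, $\eta(\xi)=1$ and
$g(\phi\,\cdot,\phi\,\cdot)=g-\eta\otimes\eta$. Then $\phi$ is skew-symmetric,
$\phi\xi=0$, $\eta\circ\phi=0$ and $\eta=g(\xi,\cdot)$. The \emph{fundamental
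form} $\Phi(X,Y)=g(X,\phi Y)$ has kernel $\mathbb R\xi$, and
\begin{equation}\label{metric}
g=\Phi(\phi\,\cdot,\cdot)+\eta\otimes\eta .
\end{equation}
The structure is \emph{normal} if
\begin{equation}\label{normal}
\phi^2[X,Y]+[\phi X,\phi Y]-\phi[\phi X,Y]-\phi[X,\phi Y]+d\eta(X,Y)\xi=0
\end{equation}
for all $X,Y$, and \emph{quasi-Sasakian} if in addition $d\Phi=0$. A
quasi-Sasakian structure is \emph{cosymplectic} if $d\eta=0$, and
\emph{$c$-Sasakian} if $d\eta=c\Phi$ with $c\neq0$ constant; $c=2$ is the
Sasakian case. The form $\eta$ has \emph{rank} $2p+1$ if
$\eta\wedge(d\eta)^p\neq0$ and $(d\eta)^{p+1}=0$ at every point.

We need a single classical fact \cite{sh,blair}, whose proof we recall.

\begin{lemma}\label{killing}
On a quasi-Sasakian manifold, $i_\xi d\eta=0$ and the flow of $\xi$ preserves
$\eta$, $\phi$ and $g$.
\end{lemma}

\begin{proof}
For $Y=\xi$, equation \eqref{normal} reads
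$\phi(\Lie_\xi\phi)X+d\eta(X,\xi)\xi=0$. Applying $\eta$ gives $i_\xi d\eta=0$.
Hence $\Lie_\xi\eta=0$ and $\phi\circ\Lie_\xi\phi=0$. Also
$\eta\circ\Lie_\xi\phi=\Lie_\xi(\eta\circ\phi)=0$, so $\Lie_\xi\phi=0$. Finally
$\Lie_\xi\Phi=d\,i_\xi\Phi=0$, and \eqref{metric} gives $\Lie_\xi g=0$.
\end{proof}

Throughout, $(\alpha,\beta,\gamma)$ is an arbitrary cyclic permutation of
$(1,2,3)$, and $\delta$ is an arbitrary index.

\begin{definition}
A manifold $M^{4n+3}$ is \emph{$3$-quasi-Sasakian} if it carries three
quasi-Sasakian structures $(\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ such that
\begin{equation}\label{quaternion}
\begin{gathered}
\phi_\gamma=\phi_\alpha\phi_\beta-\eta_\beta\otimes\xi_\alpha
=-\phi_\beta\phi_\alpha+\eta_\alpha\otimes\xi_\beta,\\
\xi_\gamma=\phi_\alpha\xi_\beta=-\phi_\beta\xi_\alpha,\qquad
\eta_\gamma=\eta_\alpha\circ\phi_\beta=-\eta_\beta\circ\phi_\alpha .
\end{gathered}
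\end{equation}
It is \emph{$3$-cosymplectic}, or \emph{$3$-$c$-Sasakian}, if all three
structures are cosymplectic, or $c$-Sasakian, respectively.
\end{definition}

From now on $M$ is $3$-quasi-Sasakian. The Reeb fields $\xi_1,\xi_2,\xi_3$ are
orthonormal and span the \emph{vertical} distribution $\cV$. The $\phi_\alpha$
preserve $\cV$ and the \emph{horizontal} distribution $\cH=\cV^\perp$. On $\cH$
they multiply like the imaginary quaternion units. We abbreviate
$\Lie_{\xi_\delta}$ and $i_{\xi_\delta}$ to $\Lie_\delta$ and $i_\delta$.

\section{The foliation spanned by the Reeb vector fields}

The last relation in \eqref{quaternion} says that
\begin{equation}\label{contraction}
i_\alpha\Phi_\beta=\eta_\gamma,\qquad i_\alpha\Phi_\gamma=-\eta_\beta .
\end{equation}
Since the fundamental forms are closed, Cartan's formula turns this into
\begin{equation}\label{cartan}
\Lie_\alpha\Phi_\beta=d\eta_\gamma,\qquad \Lie_\alpha\Phi_\gamma=-d\eta_\beta .
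\end{equation}

\begin{theorem}\label{foliation}
The bracket $[\xi_\alpha,\xi_\beta]$ is pointwise proportional to $\xi_\gamma$.
The distribution $\cV$ is integrable, and the resulting foliation is totally
geodesic and Riemannian.
\end{theorem}

\begin{proof}
By \eqref{contraction}, \eqref{cartan} and Lemma \ref{killing},
\[
i_{[\xi_\alpha,\xi_\beta]}\Phi_\gamma
=\Lie_\alpha i_\beta\Phi_\gamma-i_\beta\Lie_\alpha\Phi_\gamma
=\Lie_\alpha\eta_\alpha+i_\beta d\eta_\beta=0 .
\]
As $\ker\Phi_\gamma=\mathbb R\xi_\gamma$, this proves the first assertion, and
with it integrability.

Every vertical vector extends to a combination $\xi$ of the Reeb fields with
constant coefficients. This is a Killing field of constant length, so
$g(\nabla_\xi\xi,X)=-g(\nabla_X\xi,\xi)=0$ for all $X$. Its integral curves are
therefore geodesics contained in leaves, and the leaves are totally geodesic.

Finally, since $\xi_\delta$ is Killing, every function $f$ satisfies
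\begin{equation}\label{multiple}
\Lie_{f\xi_\delta}\,g=df\otimes\eta_\delta+\eta_\delta\otimes df .
\end{equation}
Thus $\Lie_Vg$ vanishes on $\cH\times\cH$ for every vertical field $V$, which
means that the foliation is Riemannian.
\end{proof}

\section{The Lie algebra of the Reeb vector fields}

Formula \eqref{multiple} also identifies the leaves.

\begin{theorem}\label{brackets}
There is a constant $c\in\mathbb R$ such that
$[\xi_\alpha,\xi_\beta]=c\xi_\gamma$. The leaves of $\cV$ are locally $SO(3)$ if
$c\neq0$, and locally an abelian Lie group if $c=0$.
\end{theorem}

\begin{proof}
Write $[\xi_\alpha,\xi_\beta]=c_\gamma\xi_\gamma$. A bracket of Killing fields
is Killing, so \eqref{multiple} gives
$dc_\gamma\otimes\eta_\gamma+\eta_\gamma\otimes dc_\gamma=0$. As $\eta_\gamma$
vanishes nowhere, $dc_\gamma=0$. The three constants agree because
\[
0=\xi_\alpha\big(g(\xi_\beta,\xi_\gamma)\big)
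=g([\xi_\alpha,\xi_\beta],\xi_\gamma)+g(\xi_\beta,[\xi_\alpha,\xi_\gamma])
=c_\gamma-c_\beta .
\]
Each leaf is thus framed by a Lie algebra isomorphic to $\mathfrak{so}(3)$ or to
$\mathbb R^3$, according as $c\neq0$ or $c=0$.
\end{proof}

\begin{remark}
The equality of the three coefficients is known for any almost contact metric
$3$-structure with Killing Reeb fields; see \cite[Section 2.1]{ad}.
\end{remark}

\section{Rank and local splitting}

We now compute $d\eta_\alpha$. Define skew-symmetric endomorphisms $D_\alpha$ by
$d\eta_\alpha(X,Y)=g(X,D_\alpha Y)$. The operator $\Lie_\alpha$ commutes with
$d$ and, since $\xi_\alpha$ is Killing, with raising and lowering indices. Hence
Theorem \ref{brackets} gives $\Lie_\alpha\eta_\beta=c\eta_\gamma$ and
$\Lie_\alpha\eta_\gamma=-c\eta_\beta$. Together with Lemma \ref{killing} and
\eqref{cartan}, this yields
\begin{equation}\label{table}
\begin{gathered}
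\Lie_\alpha\phi_\alpha=0,\qquad \Lie_\alpha\phi_\beta=D_\gamma,\qquad
\Lie_\alpha\phi_\gamma=-D_\beta,\\
\Lie_\alpha D_\alpha=0,\qquad \Lie_\alpha D_\beta=cD_\gamma .
\end{gathered}
\end{equation}
Comparison with \eqref{contraction} also gives
$i_\alpha d\eta_\delta=\Lie_\alpha\eta_\delta=c\,i_\alpha\Phi_\delta$ for all
$\alpha$ and $\delta$. In other words,
\begin{equation}\label{vertical}
D_\delta=c\phi_\delta\quad\text{on }\cV .
\end{equation}
So the $D_\delta$ preserve $\cV$ and, being skew-symmetric, also $\cH$. The
Reeb flows preserve $\cV$ and $g$, hence $\cH$ as well. Consequently each
$\Lie_\alpha$ acts as a derivation on the endomorphisms of $\cH$, and
\eqref{table} holds for the restrictions to $\cH$.

\begin{lemma}\label{key}
There is an endomorphism $S$ of $\cH$ such that, on $\cH$,
\[
D_\alpha=S\phi_\alpha\quad(\alpha=1,2,3),\qquad S^2=cS .
\]
\end{lemma}

\begin{proof}
All operators are restricted to $\cH$. Applying $\Lie_\alpha$ to
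$\phi_\beta\phi_\alpha=-\phi_\gamma$ gives
\begin{equation}\label{first}
D_\gamma\phi_\alpha=D_\beta .
\end{equation}
Multiplying on the right by $\phi_\beta$, we get
$D_\gamma\phi_\gamma=D_\beta\phi_\beta$. Thus $S=-D_\alpha\phi_\alpha$ is
independent of $\alpha$, and $D_\alpha=S\phi_\alpha$. By \eqref{table},
$\Lie_\alpha S=-\Lie_\alpha(D_\alpha\phi_\alpha)=0$. So applying $\Lie_\alpha$
to $D_\beta=S\phi_\beta$ gives $cD_\gamma=SD_\gamma$, that is,
$cS\phi_\gamma=S^2\phi_\gamma$. Since $\phi_\gamma$ is invertible on $\cH$, the
lemma follows.
\end{proof}

At each point let $\cG$ be the image of $S$, let $\cF$ be its orthogonal
complement in $\cH$, and put $\cE=\cV\oplus\cG$.

\begin{theorem}\label{rank}
The spaces $\cE$ and $\cF$ are invariant under every $\phi_\alpha$, and
\begin{equation}\label{formula}
D_\alpha=c\phi_\alpha\ \text{ on }\cE,\qquad D_\alpha=0\ \text{ on }\cF .
\end{equation}
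If $c=0$, the three forms $\eta_\alpha$ have rank $1$ and $M$ is
$3$-cosymplectic. If $c\neq0$, then $\cE$ and $\cF$ are smooth subbundles, and
the three forms $\eta_\alpha$ have the same rank $4l+3=\dim\cE$, for some
$0\le l\le n$.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, each $D_\alpha|_{\cH}$ has image $\cG$. Being
skew-symmetric, it has kernel $\cF$. Equation \eqref{first} now shows that
$\phi_\alpha\cF\subset\cF$, whence $\phi_\alpha\cG\subset\cG$. So $\cG$ is a
quaternionic vector space, of real dimension $4l$, say. Since $S^2=cS$, we have
$S=cI$ on $\cG$, and so $D_\alpha=S\phi_\alpha=c\phi_\alpha$ there. With
\eqref{vertical}, this proves \eqref{formula}.

If $c=0$, then \eqref{formula} says that $d\eta_\alpha=0$.

If $c\neq0$, then $S/c$ is a smooth field of projections of $\cH$, with image
$\cG$ and kernel $\cF$. Its trace $4l$ is a continuous integer-valued function,
hence constant, and $\cG$ and $\cF$ are smooth subbundles. By \eqref{formula},
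$d\eta_\alpha$ has kernel $\mathbb R\xi_\alpha\oplus\cF$, of codimension $4l+2$.
Since $\eta_\alpha(\xi_\alpha)=1$, it follows that
$\eta_\alpha\wedge(d\eta_\alpha)^{2l+1}\neq0$ and $(d\eta_\alpha)^{2l+2}=0$
everywhere.
\end{proof}

This completes the proof of (a), (b), (c), and of (d) for $c=0$. The remaining
case follows from \eqref{formula}.

\begin{theorem}\label{splitting}
Suppose that $c\neq0$ and that the rank is $4l+3$. Then $M$, with its structure
tensors, is locally the Riemannian product of a $3$-$c$-Sasakian manifold
$P^{4l+3}$ and a hyper-K\"ahler manifold $N^{4(n-l)}$. For $c=2$ the factor $P$
is $3$-Sasakian.
\end{theorem}

\begin{proof}
The forms $\Theta_\alpha=\Phi_\alpha-c^{-1}d\eta_\alpha$ are closed, and
\eqref{formula} gives
\[
\cE=\ker\Theta_\alpha,\qquad \cF=\ker\eta_\alpha\cap\ker d\eta_\alpha .
\]
By Cartan's formula, $\Lie_X\Theta_\alpha=0$ for $X\in\Gamma(\cE)$, while
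$\Lie_Y\eta_\alpha=0$ and $\Lie_Yd\eta_\alpha=0$ for $Y\in\Gamma(\cF)$. The
formula for $i_{[X,Y]}$ then shows that $\cE$ and $\cF$ are involutive. Near a
given point we may therefore write $M=P\times N$, where $P$ and $N$ are
connected integral manifolds of $\cE$ and $\cF$ through that point. The same
Lie derivative identities show that $\eta_\alpha$ is pulled back from $P$ and
$\Theta_\alpha$ from $N$.

The submanifolds $P$ and $N$ are $\phi_\alpha$-invariant, so \eqref{normal}
restricts to each of them. On $P$ we have $d\eta_\alpha=c\Phi_\alpha$, and $P$
is $3$-$c$-Sasakian. On $N$ we have $\eta_\alpha=0$ and $d\eta_\alpha=0$. There
the $\phi_\alpha$ are integrable complex structures satisfying the quaternion
relations, with closed fundamental forms $\Theta_\alpha$. Hence $N$ is
hyper-K\"ahler.

The product of these two structures has $1$-forms $\eta_\alpha$ and fundamental
forms $c^{-1}d\eta_\alpha+\Theta_\alpha=\Phi_\alpha$, exactly as the given
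structure does. These forms determine all the other tensors. Indeed, by
\eqref{quaternion},
\[
\Phi_\alpha(X,\phi_\beta Y)=\Phi_\gamma(X,Y)+\eta_\alpha(X)\eta_\beta(Y),
\qquad \eta_\alpha(\phi_\beta Y)=\eta_\gamma(Y).
\]
These equations determine $\phi_\beta$, because
$\ker\Phi_\alpha\cap\ker\eta_\alpha=0$. Then \eqref{metric} determines $g$, and
$\xi_\beta$ is dual to $\eta_\beta$. So the two structures coincide.
\end{proof}

\begin{remark}
The proofs of (a), (b), (c) and \eqref{formula} use normality only through
Lemma \ref{killing}. The conclusions of that lemma hold whenever $\xi$ is
Killing and $d\Phi=0$. These results therefore hold for every almost contact
metric $3$-structure with closed fundamental forms and Killing Reeb fields.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ad} I. Agricola and G. Dileo, \emph{Generalizations of $3$-Sasakian
manifolds and skew torsion}, Adv. Geom. \textbf{20} (2020), 331--374;
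arXiv:1804.06700.

\bibitem{bc} G. Bande and B. Cappelletti-Montano, \emph{Quaternionic geometry of
symplectic and contact pairs}, preprint (2026), arXiv:2611.33077.

\bibitem{blair} D. E. Blair, \emph{The theory of quasi-Sasakian structures},
J. Differential Geom. \textbf{1} (1967), 331--345.

\bibitem{cdd1} B. Cappelletti Montano, A. De Nicola and G. Dileo,
\emph{$3$-quasi-Sasakian manifolds}, Ann. Global Anal. Geom. \textbf{33} (2008),
397--409; arXiv:0706.1438. Erratum in the same journal (2009).

\bibitem{cdd2} B. Cappelletti Montano, A. De Nicola and G. Dileo,
\emph{The geometry of $3$-quasi-Sasakian manifolds}, Internat. J. Math.
\textbf{20} (2009), 1081--1105; arXiv:0801.1818.

\bibitem{kanemaki} S. Kanemaki, \emph{Quasi-Sasakian manifolds}, T\^ohoku Math.
J. \textbf{29} (1977), 227--233.

\bibitem{kuo} Y. Y. Kuo, \emph{On almost contact $3$-structure}, T\^ohoku Math.
J. \textbf{22} (1970), 325--332.

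\bibitem{sh} S. Sasaki and Y. Hatakeyama, \emph{On differentiable manifolds with
certain structures which are closely related to almost contact structure II},
T\^ohoku Math. J. \textbf{13} (1961), 281--294.

\bibitem{tanno} S. Tanno, \emph{Quasi-Sasakian structures of rank $2p+1$},
J. Differential Geom. \textbf{5} (1971), 317--324.

\bibitem{udriste} C. Udri\c{s}te, \emph{Structures presque coquaternioniennes},
Bull. Math. Soc. Sci. Math. R. S. Roumanie \textbf{13} (1969), 487--507.

\end{thebibliography}
\end{document}
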